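\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\check{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The surgery-extension correspondence]{The surgery-extension correspondence for\\ Lagrangian multi-sections of the 2-torus}
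\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the SYZ transform takes a Lagrangian surgery of two multi-sections of the symplectic 2-torus to an extension of their mirror bundles. Chan and Suen showed that one condition on holonomies decides this for two straight lines, provided that three gcd conditions hold and the surgery has connected domain. We prove that the same condition decides it with none of these hypotheses. We also allow the lines to be replaced by minimally intersecting embedded multi-sections of any shape, or by multiple covers of them. The mirror of the surgery may then be unstable and have repeated summands. For general immersed multi-sections we show that the correspondence is false, and when the two multi-sections have connected domains we determine exactly when it holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

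Mirror symmetry predicts that symplectic geometry on one Calabi--Yau manifold can be traded for complex geometry on another. Kontsevich's homological mirror symmetry conjecture \cite{HMS} expresses this through triangulated categories. The proposal of Strominger, Yau and Zaslow \cite{SYZ} explains it by dual torus fibrations. In the semi-flat case it leads to an explicit {\em SYZ transform} \cite{AP, LYZ}, which turns a Lagrangian multi-section with a $U(1)$-local system into a holomorphic vector bundle.

One expects this transform to take Lagrangian surgeries to extensions of vector bundles \cite{Fukaya, Thomas}. Chan and Suen \cite{CS} named this expectation the {\em surgery-extension correspondence} and tested it on $T^2=\bb{R}^2/\bb{Z}^2$. Consider the straight lines
$$\LL_i=\LL_{r_i,d_i}[c_i]:\ \bb{R}/\bb{Z}\to T^2,\quad t\mapsto(r_it,\ d_it+c_i),\qquad i=1,2,$$
where $r_1,r_2>0$ and $r_1d_2>r_2d_1$, with the local systems $d+2\pi i\frac{b_1}{r_1}dx$ and $d+2\pi i\frac{b_2}{r_2}dx$. Let $\LL_K=\LL_2\sharp_K\LL_1$ be their surgery at a set $K$ of intersection points. The problem is whether the mirror bundles fit into an exact sequence
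\begin{equation}\label{eqn:ses}
0\to\cL_2\to\cL_K\to\cL_1\to 0.
\end{equation}
It is solved in \cite[Theorem 1.1]{CS} when $\LL_K$ has connected domain and
$$\gcd(r_1,d_1)=\gcd(r_2,d_2)=\gcd(r_1+r_2,d_1+d_2)=1.$$
These assumptions make all three bundles stable. In this paper we remove all of them.

\begin{theorem}[=Corollary \ref{cor:lines}]\label{thm:lines_intro}
Let $r_1,r_2>0$ and $d_1,d_2$ be any integers with $r_1d_2>r_2d_1$. Let $\LL_K$ be the surgery of the two lines, with small surgery parameters, at any nonempty surgery set $K$. Equip its components, of ranks $r_1',\dots,r_M'$, with the local systems $d+2\pi i\frac{b_j'}{r_j'}dx$. Then an exact sequence \eqref{eqn:ses} exists if and only if
$$b_1+b_2-\sum_{j=1}^Mb_j'-\frac{M}{2}\in\bb{Z}.$$
\end{theorem}

For embedded lines, a surgery set is just a set of intersection points. For multiply covered lines one also chooses the branches to be joined (Section \ref{sec:surgery}). The smallness condition is the explicit bound \eqref{eqn:small}, and it is not needed when $M=1$. The necessity of the integrality condition is a determinant computation due to Chan and Suen. What we prove is that there is no other obstruction.

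The correspondence was proposed in \cite[Section 3]{CS} for all graded immersed multi-sections, so one is led to ask:

\begin{question}\label{ques:which}
For which multi-sections of $T^2$ does the surgery-extension correspondence hold?
\end{question}

We call a multi-section {\em simple} if its components are disjoint and each of them covers an embedded curve. Embedded multi-sections are simple, and so are the lines above. We call $K$ {\em connecting} if the two domains become connected when glued along $K$. For connected domains this means only that $K\neq\emptyset$. We write $b_1,b_2,b$ for the holonomy parameters of $\LL_1,\LL_2,\LL_K$, each summed over the components.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:main_intro}
Let $\LL_1,\LL_2$ be simple multi-sections all of whose intersection points have index $1$. Let $K$ be a connecting surgery set, with small surgery parameters. Then an exact sequence \eqref{eqn:ses} exists if and only if
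\begin{equation}\label{eqn:integrality}
b_1+b_2-b-\frac{|K|}{2}\in\bb{Z}.
\end{equation}
\end{theorem}

If the multi-sections are allowed to cross themselves, the correspondence is false. In Examples \ref{ex:immersed} and \ref{ex:two_lines} all intersection points have index $1$, and yet no choice of local systems gives an exact sequence. It does survive when all three domains are connected.

\begin{theorem}[=Corollary \ref{cor:connected}]\label{thm:connected_intro}
Let $\LL_1,\LL_2$ be any immersed multi-sections with connected domains, whose classes satisfy $r_1d_2>r_2d_1$. If $\LL_K$ has connected domain, then an exact sequence \eqref{eqn:ses} exists if and only if \eqref{eqn:integrality} holds.
\end{theorem}

The proofs have an algebraic part and a geometric part. In Section \ref{sec:extensions} we fix two polystable bundles without repeated summands on an elliptic curve, and we decide which direct sums of stable bundles are extensions of one by the other (Theorem \ref{thm:middle} and Remark \ref{rem:boundary}). This answers Question \ref{ques:which} for every $K$ whenever $\LL_1,\LL_2$ have connected domains. Besides the determinant there are three obstructions, coming from slopes, from multiplicities and from one rigid case. In Section \ref{sec:correspondence} we count crossings with test curves to show that surgeries of simple multi-sections avoid all three. Section \ref{sec:converse} contains the counterexamples and the following converse.

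\begin{theorem}[=Theorem \ref{thm:converse}(b)]
If the lines in Theorem \ref{thm:lines_intro} are embedded, then every non-split extension of $\cL_1$ by $\cL_2$ has the Harder--Narasimhan polygon of $\cL_K$ for some $K\neq\emptyset$.
\end{theorem}

\begin{remark}
The theorem of Chan and Suen extends work of Kobayashi \cite{Ko}. In the Fukaya category of a surface, surgery of minimally intersecting curves at one point is a mapping cone by Abouzaid \cite{Ab}. Auroux and Smith \cite{AS} explain how bigons spoil this. Our statements, like that of \cite{CS}, concern the isomorphism class of the bundle $\cL_K$. We do not identify the extension class with a Floer cochain.
\end{remark}

\begin{remark}
On the algebraic side, Ballico and Russo \cite{BR} constructed exact sequences of semistable bundles with given ranks and degrees. The closest results are those of Chirvasitu. In \cite[Theorem A]{Ch2} and its strengthening there, all three terms are prescribed. They must be semistable with automorphism groups of minimal dimension, and one end must be stable. This would give Theorem \ref{thm:connected_intro} when one of the classes $(r_i,d_i)$ is primitive.

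The extensions of a stable bundle by $\cu{O}$ are described by their determinants and Harder--Narasimhan polygons in \cite[Theorem C]{Ch1}, following the rank $2$ case \cite{CKS}. We do not use that description, since repeated summands need a further restriction. For instance, if $N$ is a line bundle of degree $1$, then every section of $N^{\oplus 3}$ has a zero, so $\cu{O}$ is not a subbundle of $N^{\oplus3}$. In Theorem \ref{thm:middle} neither end has to be stable.
\end{remark}

\section{Semi-flat mirror symmetry for $T^2$}\label{sec:SYZ}

In this section we fix notation and recall from \cite[Section 3]{CS} the mirror bundles and the determinant obstruction.

\subsection{Multi-sections and their sheets}

Let $X=\bb{R}^2/\bb{Z}^2$, with the form $dy\wedge dx$ and the fibration $(x,y)\mapsto x$. A {\em multi-section} $\LL$ is a smooth map from a nonempty closed $1$-manifold $L$ to $X$ such that $L\to\bb{R}/\bb{Z}$ is a covering. We put no condition on its self-intersections. The definitions in this subsection also apply to continuous, piecewise smooth maps.

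The components of $L\times_X\bb{R}^2$ are called the {\em sheets} of $\LL$. Each is the graph of a function $\varphi:\bb{R}\to\bb{R}$, and we denote the sheet and the function by the same letter. Different sheets may have the same graph. The group $\bb{Z}^2$ translates the sheets, with one orbit for each component of $L$. The stabilizer of a sheet is generated by a vector $(r,d)$ with $r>0$, so that
$$\varphi(x+r)=\varphi(x)+d.$$
We call $(r,d)$ the {\em class}, and $s=d/r$ the {\em slope}, of the sheet and of its component. The {\em mean height} $m(\varphi)$ is the mean of the periodic function $\varphi(x)-sx$. Two sheets with the same slope and mean height must meet.

Write $(r,d)=kw$ with $k>0$ and $w=(r_0,d_0)$ primitive. Translation by $(i,j)$ adds $j-si$ to the mean height. So the mean heights of the sheets of a component form a coset of $\frac{1}{r_0}\bb{Z}$, which we call its {\em level}. Each value is taken by exactly $k$ of these sheets.

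The {\em area} of a component is
$$\int_0^r\varphi(x)dx=r\,m(\varphi)+\frac{rd}{2},$$
which is independent of the sheet modulo $\bb{Z}$. Let $a(\LL)\in\bb{R}/\bb{Z}$ be the sum of the areas of the components.

\subsection{The SYZ transform of branes}

Put $q=e^{-2\pi}$. The mirror of $X$ is the elliptic curve $\check{X}=\bb{C}^\times/q^{\bb{Z}}$. We count the skyscraper sheaves as the stable sheaves of slope $\mu=\infty$. The following facts are standard; see \cite{At} for (E1) and \cite[Chapter 14]{Po}, \cite{HP} for (E3).

\begin{itemize}
\item[(E1)] A semistable bundle is stable if and only if its rank and degree are coprime. For coprime rank and degree, there is exactly one stable bundle with each determinant of that degree.
\item[(E2)] A class $[F]\in K_0(\check{X})$ is determined by its rank and determinant. We have $\Ext^1(F,G)\cong\Hom(G,F)^*$ and
$$\chi(F,G)=\rk F\deg G-\deg F\rk G.$$
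If $F,G$ are non-isomorphic stable sheaves with $\mu(F)\leq\mu(G)$, then $\Hom(G,F)=\Ext^1(F,G)=0$.
\item[(E3)] For each $\mu\in\bb{Q}$ there is an exact autoequivalence $\Phi$ of $D^b(\check{X})$ taking the stable bundles of slope $\mu$ onto the skyscraper sheaves. Both $\Phi$ and $\Phi^{-1}$ take the stable sheaves of any one slope to stable sheaves of one slope, up to a common shift.
\end{itemize}

\begin{definition}
A nonzero sheaf is {\em multiplicity-free} if it is a direct sum of pairwise non-isomorphic stable sheaves of the same slope.
\end{definition}

By (E1), the number of summands is the gcd of the rank and the degree. Moreover, the class of any nonzero sheaf is the class of a multiplicity-free sheaf.

For $t\in\bb{C}^\times$, consider the line bundle on $\bb{C}^\times/q^{r\bb{Z}}$ whose sections satisfy $f(q^rz)=tq^{rd/2}z^df(z)$. Let $\cu{V}(r,d;t)$ be its direct image on $\check{X}$. This bundle has rank $r$, degree $-d$ and factor of automorphy
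$$\begin{pmatrix}0&tq^{rd/2}z^d\\ I_{r-1}&0\end{pmatrix}.$$
By the transition functions in \cite[Section 3]{CS}, a component of class $(r,d)$, with a sheet of mean height $m$ and with the local system $d+2\pi i\frac{b}{r}dx$, has the SYZ mirror bundle
$$\cu{V}\big(r,d;\,q^{rm}e^{-2\pi ib}\big).$$
The mirror $\cL$ of a multi-section is the direct sum over its components. We leave the local system out of the notation. Note that slope $s$ on $X$ corresponds to slope $\mu=-s$ on $\check{X}$. Recall also that two factors $cz^d$ and $c'z^d$ define isomorphic line bundles on $\check{X}$ exactly when $c/c'\in q^{\bb{Z}}$.

\begin{lemma}\label{lem:splitting}
If $(r,d)=k(r_0,d_0)$ with $(r_0,d_0)$ primitive, then
$$\cu{V}(r,d;t)\cong\bigoplus_{\tau^k=t}\cu{V}(r_0,d_0;\tau),$$
and the summands are stable and pairwise non-isomorphic. If the mirrors of two components share a stable summand, then the components have the same slope and level.
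\end{lemma}
\begin{proof}
We have $\prod_{i=0}^{k-1}\tau q^{r_0d_0/2}(q^{r_0i}z)^{d_0}=\tau^kq^{rd/2}z^d$. So the line bundle defining $\cu{V}(r,d;t)$ is the pullback of the one defining $\cu{V}(r_0,d_0;\tau)$ under a cyclic covering of degree $k$. The projection formula gives the decomposition.

The pullback of $\cu{V}(r_0,d_0;\tau)$ to $\bb{C}^\times/q^{r_0\bb{Z}}$ is a sum of line bundles of equal degree. Hence $\cu{V}(r_0,d_0;\tau)$ is semistable, and it is stable by (E1). Its determinant recovers $\tau$ modulo $q^{\bb{Z}}$, so the summands are distinct. For the mirror of a component we have $|\tau|=q^{r_0m}$, so each summand recovers the level.
\end{proof}

\subsection{Surgery and determinants}\label{sec:surgery}

An {\em intersection point} of $\LL_1$ and $\LL_2$ is a point of $L_1\times_XL_2$. It has {\em index $1$} if the two branches through it satisfy $\varphi_1'<\varphi_2'$ there. A {\em surgery set} is a finite set $K$ of index $1$ intersection points which projects injectively to $L_1$ and to $L_2$. Injectivity says that no branch is used twice at the same point. It is automatic if $K$ avoids the self-intersections of $\LL_1$ and $\LL_2$.

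Near each $p\in K$, replace the two branches by $\max(\varphi_1,\varphi_2)$ and $\min(\varphi_1,\varphi_2)$. This gives the {\em broken surgery} $\LL_K^0$. Now round the corners symmetrically, as in \cite{CS}: the upper branch gains an area $\epsilon_p>0$ and the lower branch loses the same area. The result is the surgery $\LL_K$ with parameters $\epsilon_p$. Its components and sheets correspond to those of $\LL^0_K$.

\begin{proposition}[cf.\ {\cite[Section 3]{CS}}]\label{prop:det}
For any multi-sections $\LL_1,\LL_2$ and any surgery set $K$, we have $[\cL_K]=[\cL_1]+[\cL_2]$ if and only if \eqref{eqn:integrality} holds. If $L_1,L_2$ are connected and $\LL_K$ has $M$ components, then $M\equiv|K|\pmod 2$.
\end{proposition}
\begin{proof}
Let $\Sigma_{\LL}(x)\in\bb{R}/\bb{Z}$ be the sum of the $y$-coordinates of the points of $L$ over $x$. For one component it has the continuous lift $\sum_{i=0}^{r-1}\varphi(x+i)$. Hence, for any continuous lift $\widetilde{\Sigma}_{\LL}$ to $\bb{R}$,
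\begin{equation}\label{eqn:area}
a(\LL)=\int_0^1\widetilde{\Sigma}_{\LL}(x)dx\bmod\bb{Z},\qquad\deg\cL=\widetilde{\Sigma}_{\LL}(0)-\widetilde{\Sigma}_{\LL}(1).
\end{equation}
We have $\Sigma_{\LL^0_K}=\Sigma_{\LL_1}+\Sigma_{\LL_2}$, and rounding preserves the total area. So rank, degree and area are additive under surgery.

If $\LL$ has total class $(r,d)$, $M$ components and total holonomy parameter $b$, then $\det\cL$ has the factor
\begin{equation}\label{eqn:det}
(-1)^{r-M}q^{a(\LL)}e^{-2\pi ib}z^d.
\end{equation}
Here $(-1)^{r-M}$ is the sign of the monodromy permutation of $L\to\bb{R}/\bb{Z}$. Surgery at one point multiplies this permutation by a transposition. Both claims follow.
\end{proof}

\section{Extensions of multiplicity-free bundles}\label{sec:extensions}

Let $A,B$ be multiplicity-free bundles on $\check{X}$ with $\mu(A)<\mu(B)$. Let $E$ be a direct sum of stable bundles with $[E]=[A]+[B]$. We say that $E$ {\em is an extension} if there is an exact sequence $0\to A\to E\to B\to0$.

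Collect the summands of equal slope to write $E=E_1\oplus\dots\oplus E_l$. Until Remark \ref{rem:boundary} we assume that
$$\mu(A)<\mu(E_1)<\dots<\mu(E_l)<\mu(B).$$
Put $\kappa_i=[A]-[E_1]-\dots-[E_i]$, so that $\kappa_0=[A]$ and $\kappa_l=-[B]$. The vector $(\rk,\deg)$ of each $E_j$ is a positive combination of those of $A$ and $B$. Hence that of $\kappa_i$ is the vector of $\alpha[A]-\beta[B]$, with $\alpha,\beta\geq0$ not both zero. It follows that
\begin{equation}\label{eqn:positive}
\chi(\kappa_i,S)>0\quad\text{for all stable $S$ with }\mu(A)<\mu(S)<\mu(B).
\end{equation}
Taking $S$ of slope $\mu(E_i)$, we define the positive integer
$$n_i:=\chi(\kappa_{i-1},S)=\chi(\kappa_i,S).$$
We call $E_i$ {\em full} if each of its stable summands has multiplicity exactly $n_i$.

\begin{theorem}\label{thm:middle}
With the notation above, the following hold.
\begin{itemize}
\item[(a)] If $E$ is an extension, then for every $i$ each stable summand of $E_i$ has multiplicity at most $n_i$.
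\item[(b)] If these bounds hold and some $E_i$ is not full, then $E$ is an extension.
\item[(c)] Suppose that every $E_i$ is full. Then $A$ and $B$ have the same number $h$ of stable summands, and $E\cong G^{\oplus h}$ for some bundle $G$. In this case $E$ is an extension if and only if the summands can be numbered so that
$$[A_j]+[B_j]=[G],\qquad j=1,\dots,h.$$
\end{itemize}
\end{theorem}

The main step is the construction of elementary modifications with both bundles prescribed. The statement resembles Sourour's theorem \cite{So} that a non-scalar invertible matrix is a product of two matrices with prescribed eigenvalues, subject only to the determinant. The proof borrows two ideas. One is that a bundle without nilpotent Higgs fields has unobstructed subbundles \cite{La}. The other is that theta divisors detect the factors of a semistable bundle on an elliptic curve \cite{Tu, FMW}.

\begin{proposition}\label{prop:Hecke}
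Let $P,F$ be multiplicity-free bundles of rank $n$. Let $T=\bigoplus_i\cu{O}_{x_i}^{\oplus e_i}$, where the points $x_i$ are distinct, $1\leq e_i\leq n$, and $e_i<n$ for at least one $i$. If $[P]=[F]+[T]$, then there is an exact sequence $0\to F\to P\to T\to0$.
\end{proposition}
\begin{proof}
Let $Y$ be the product over $i$ of the Grassmannians of $e_i$-dimensional quotients $Q_i$ of the fibers $P|_{x_i}$. For $y\in Y$, let $F_y$ be the kernel of $P\to\bigoplus_iQ_i$. We must find $y$ with $F_y\cong F$. Write $F=S_1\oplus\dots\oplus S_h$ with $S_j$ stable. Then $h=\gcd(n,\deg F)$ and
$$\dim Y=\sum_ie_i(n-e_i)\geq n-1\geq h-1.$$

We first show that the locus where $F_y$ is not semistable has codimension at least $h$. Let $N\subset F_y$ be a subbundle of rank $g$ with $\mu(N)>\mu(F)$. Let $\bar{N}$ be its saturation in $P$, and let $\rho_i$ be the rank of $\bar{N}|_{x_i}\to Q_i$. Since $N=\bar{N}\cap F_y$ and $P|_{x_i}\to Q_i$ is onto,
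$$\deg\bar{N}=\deg N+\sum_i\rho_i,\qquad e_i-\rho_i\leq n-g.$$
As $\mu(F)<\mu(\bar{N})\leq\mu(P)$, only finitely many values of $g$, $\deg\bar{N}$ and $(\rho_i)$ occur. Fix them.

A nonzero map $P/\bar{N}\to\bar{N}$ would give a nonzero nilpotent element of $\End P$, which is a product of copies of $\bb{C}$. Hence $\Ext^1(\bar{N},P/\bar{N})=0$ by duality. The tangent space $\Hom(\bar{N},P/\bar{N})$ of the Quot scheme therefore has dimension
$$\chi(\bar{N},P)=\chi(N,F)+\sum_i(ge_i-n\rho_i),$$
and this bounds the dimension of the family of subbundles $\bar{N}$. For fixed $\bar{N}$, the points $y$ with the given ranks $\rho_i$ form a locus of codimension $\sum_i(g-\rho_i)(e_i-\rho_i)$ in $Y$. So the union of these loci has codimension at least
$$\sum_i(g-\rho_i)(e_i-\rho_i)-\chi(\bar{N},P)=-\chi(N,F)+\sum_i\rho_i(n-g-e_i+\rho_i).$$
The last sum is nonnegative, and $-\chi(N,F)=n\deg N-g\deg F$ is a positive multiple of $h$. This proves the claim.

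Next, for each $j$ consider the map of vector bundles on $Y$
$$\Hom(S_j,P)\otimes\cu{O}_Y\to\bigoplus_i(S_j|_{x_i})^*\otimes Q_i,$$
whose kernel at $y$ is $\Hom(S_j,F_y)$. The two bundles have the same rank, because $\Ext^1(S_j,P)=0$ and $\chi(S_j,F)=0$. The determinant $\theta_j$ of the map is a section of the ample line bundle $\bigotimes_i(\det Q_i)^{\rk S_j}$. Since $\dim Y\geq h-1$, the common zero locus of $\theta_1,\dots,\theta_{h-1}$ is nonempty and has codimension at most $h-1$. By the claim, it contains a point $y$ with $F_y$ semistable.

The bundle $F_y$ has $h$ Jordan--H\"older factors, and $S_1,\dots,S_{h-1}$ are among them. The last one has the determinant of $S_h$, so it is $S_h$. There are no extensions between distinct $S_j$, and thus $F_y\cong F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:middle}]
(a) Let $S$ be a stable summand of $E_i$ of multiplicity $e$. Since $\Hom(B,S)=0$, the restriction map
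\begin{equation}\label{eqn:restriction}
\Hom(E,S)\to\Hom(A,S)
\end{equation}
is injective. The two spaces have dimensions $e+\sum_{j<i}\chi(E_j,S)$ and $\chi(A,S)$. So $e\leq n_i$, with equality exactly when \eqref{eqn:restriction} is bijective.

(b) Call $C\in D^b(\check{X})$ {\em $i$-good} if it is a shift of a multiplicity-free sheaf, $[C]=\kappa_i$, and $\RHom(C,S)$ is concentrated in degree $0$ for some stable $S$ with slope in $(\mu(A),\mu(B))$. By \eqref{eqn:positive}, the slope of the underlying sheaf is not in this interval. So by (E2) the last condition then holds for all such $S$.

There are $i$-good objects for every $i$. Indeed, take a multiplicity-free sheaf of class $\pm\kappa_i$ and shift it so that $\RHom(C,S)$ lies in degree $0$. Then $\chi(C,S)>0$, which forces $[C]=\kappa_i$. Note that $A$ is $0$-good and $B[-1]$ is $l$-good.

Let $\Phi_i$ be the autoequivalence in (E3) for the slope $\mu(E_i)$. If $C$ is $(i-1)$-good or $i$-good, then $\RHom(\Phi_iC,\cu{O}_x)$ is a space of dimension $n_i$ in degree $0$. Hence $\Phi_iC$ is a multiplicity-free vector bundle of rank $n_i$. We look for exact triangles
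\begin{equation}\label{eqn:triangle}
C_i\to C_{i-1}\to E_i\to C_i[1]
\end{equation}
in which $C_{i-1}$ is $(i-1)$-good and $C_i$ is $i$-good.

If $E_i$ is not full, then Proposition \ref{prop:Hecke}, applied after $\Phi_i$, gives such a triangle for {\em any} choice of $C_{i-1}$ and $C_i$. If $E_i$ is full, then $\Phi_iE_i\cong\cu{O}_{D_i}^{\oplus n_i}$ for a reduced divisor $D_i$. In this case define the autoequivalence
$$\Psi_i:=\Phi_i^{-1}\circ\big(-\otimes\,\cu{O}(-D_i)\big)\circ\Phi_i.$$
For a bundle $P$ of rank $n_i$ we have $P/P(-D_i)\cong\Phi_iE_i$. So $\Psi_i$ takes $(i-1)$-good objects to $i$-good objects, its inverse does the reverse, and \eqref{eqn:triangle} exists whenever $C_i=\Psi_iC_{i-1}$. Thus in both cases either one of $C_{i-1},C_i$ may be prescribed.

Suppose that $E_{i_0}$ is not full. Starting from $C_0=A$, construct $C_1,\dots,C_{i_0-1}$. Starting from $C_l=B[-1]$, construct $C_{l-1},\dots,C_{i_0}$. Then join $C_{i_0}$ to $C_{i_0-1}$. We now have \eqref{eqn:triangle} for all $i$.

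Let $R_i$ be the cone of the composite $C_i\to A$. The octahedral axiom gives triangles $E_i\to R_i\to R_{i-1}\to E_i[1]$. Since $\Ext^1(E_j,E_i)=0$ for $j<i$, induction gives $R_i\cong E_1\oplus\dots\oplus E_i$. For $i=l$ we obtain a triangle $B[-1]\to A\to E\to B$, which is the required exact sequence.

(c) Let $A_1,\dots,A_h$ be the stable summands of $A$, and put $\Psi=\Psi_l\cdots\Psi_1$. The multiplicity-free bundle $\Phi_i\Psi_{i-1}\cdots\Psi_1A$ has rank $n_i$, and its stable summands are the images of the $A_j$. So each has rank $n_i/h$. In particular $h$ divides every $n_i$, and $E\cong G^{\oplus h}$.

The triangles \eqref{eqn:triangle} built from the $\Psi_i$ are direct sums of $h$ triangles, one for each $A_j$. The cone argument in (b) turns these into triangles
$$\Psi A_j\to A_j\to G\to\Psi A_j[1].$$
Since $\Psi A$ is $l$-good, $\Psi A[1]$ is a multiplicity-free bundle of class $[B]$. Hence $B$ has $h$ summands, and $\Psi A_j[1]$ is the stable bundle of class $[G]-[A_j]$. If $[A_j]+[B_j]=[G]$ for all $j$, we get exact sequences $0\to A_j\to G\to B_j\to0$. Their direct sum shows that $E$ is an extension.

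Conversely, suppose that $E$ is an extension. Then \eqref{eqn:restriction} is bijective for every stable summand $S$ of $E$, so $\End E\to\Hom(A,E)$ is bijective. Hence each endomorphism of $A$ extends uniquely to $E$, and this defines a ring homomorphism $\End A\to\End E$. The projections of $A$ then give a decomposition $E=\bigoplus_jG_j$ with $A_j\subset G_j$.

For each stable summand $S$ of $E$, the number $\dim\Hom(G_j,S)=\dim\Hom(A_j,S)$ is independent of $j$. By induction on the slope, these numbers determine the multiplicities of the summands of $G_j$. Hence $G_j\cong G$. The $h$ nonzero quotients $G_j/A_j$ have direct sum $B$, so they are its stable summands, and their classes are $[G]-[A_j]$.
\end{proof}

\begin{remark}\label{rem:boundary}
The assumption on slopes loses nothing. If a direct sum $E$ of stable bundles is an extension, then its summands have slopes in $[\mu(A),\mu(B)]$. Suppose that $E=S\oplus E'$ with $S$ stable of slope $\mu(A)$. In an exact sequence, the projection $E\to S$ is nonzero on $A$, so it is an isomorphism on a summand of $A$. Thus $E$ is an extension if and only if $A\cong S\oplus A'$ and $E'$ is an extension of $B$ by $A'$. Summands of slope $\mu(B)$ cancel dually. After these cancellations, either one end is zero or Theorem \ref{thm:middle} applies.

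If instead $\mu(A)\geq\mu(B)$, then the only direct sum of stable bundles which is an extension is $A\oplus B$. By Lemma \ref{lem:splitting}, we can therefore decide whether \eqref{eqn:ses} exists for any $\LL_1,\LL_2$ with connected domains.
\end{remark}

\begin{corollary}\label{cor:connected}
Let $\LL_1,\LL_2$ be multi-sections with connected domains and slopes $s_1<s_2$. Let $K$ be a surgery set such that $\LL_K$ has connected domain. Then an exact sequence \eqref{eqn:ses} exists if and only if \eqref{eqn:integrality} holds.
\end{corollary}
\begin{proof}
Necessity follows from Proposition \ref{prop:det}. For sufficiency, take $A=\cL_2$, $B=\cL_1$ and $E=\cL_K$. All three are multiplicity-free by Lemma \ref{lem:splitting}, so $l=1$. If $n_1>1$, apply Theorem \ref{thm:middle}(b). If $n_1=1$, apply Theorem \ref{thm:middle}(c), where necessarily $h=1$ and $G=E$.
\end{proof}

\section{Surgery-extension correspondence for simple multi-sections}\label{sec:correspondence}

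We now turn to surgeries with any number of components.

\begin{definition}
A multi-section is {\em simple} if any two sheets which meet have the same graph and belong to the same component. A surgery set $K$ is {\em connecting} if the graph whose vertices are the components of $L_1\sqcup L_2$ and whose edges are the points of $K$ is connected.
\end{definition}

The components of a simple multi-section have a common slope and distinct levels. So its mirror is multiplicity-free, by Lemma \ref{lem:splitting}. In a component of class $hw$, with $w$ primitive, the $h$ sheets of a given mean height have the same graph. Such a component is therefore an $h$-fold cover of an embedded curve of class $w$.

Let $\delta>0$ be the least nonzero difference between the mean heights of two sheets of $\LL_K^0$ of equal slope. We call the surgery parameters {\em small} if
\begin{equation}\label{eqn:small}
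\sum_{p\in K}\epsilon_p<\frac{\delta}{2}.
\end{equation}
Rounding then changes each mean height by less than $\delta/2$. So components with the same slope and level in $\LL_K$ also have the same level in $\LL_K^0$.

\begin{theorem}\label{thm:main}
Let $\LL_1,\LL_2$ be simple multi-sections all of whose intersection points have index $1$. Let $K$ be a connecting surgery set, with small surgery parameters. Equip $\LL_1,\LL_2,\LL_K$ with any $U(1)$-local systems. Then an exact sequence \eqref{eqn:ses} exists if and only if \eqref{eqn:integrality} holds. Such a sequence is never split.
\end{theorem}

We keep these hypotheses on $\LL_1,\LL_2$ and $K$ until the theorem is proved.

\subsection{Slopes and test curves}

Let $s_i$ be the slope of $\LL_i$. For sheets $\varphi_1,\varphi_2$ through a point of $K$, the function $\varphi_2-\varphi_1$ has positive derivative at each of its zeros. So it has only one zero and is positive after it, which forces $s_1<s_2$. It follows that each sheet of $\LL_1$ meets each sheet of $\LL_2$ exactly once.

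The set $K$ meets every component of $L_i$ and cuts $L_i$ into arcs, which we call {\em $i$-arcs}. Every sheet of $\LL_K^0$ consists alternately of $1$-arcs and $2$-arcs.

\begin{lemma}\label{lem:slopes}
Once a sheet of $\LL^0_K$ is strictly above a sheet of $\LL_1$, it stays so as $x$ increases. Once it is strictly below a sheet of $\LL_2$, it stays so. Every component of $\LL^0_K$ has slope in $(s_1,s_2)$.
\end{lemma}
\begin{proof}
Let $H$ be a sheet of $\LL_1$. A $1$-arc either lies in $H$ or misses it, and a $2$-arc can reach $H$ only from below. This gives the first claim, and the second is similar.

Let $\gamma$ be a sheet of class $u=(r,d)$ with a $1$-arc on $H$. It leaves $H$ upwards and later has an arc on $H+u$. So $H+u$ lies above $H$, and comparing mean heights gives $d-s_1r>0$. In the same way $d-s_2r<0$.
\end{proof}

Put $\inner{(r,d),(r',d')}=rd'-r'd$. Let $v_2$ be the total class of $\LL_2$, and let $u_1,\dots,u_M$ be the classes of the components of $\LL_K^0$. For a primitive class $w$ of slope $s\in(s_1,s_2)$, define
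$$n(w):=\inner{w,v_2}-\sum_{u_j\text{ of slope}>s}\inner{w,u_j}.$$
For $A=\cL_2$ and $E=\cL_K$, this is the number $n_i$ of Section \ref{sec:extensions} when $\mu(E_i)=-s$.

\begin{definition}
A {\em test curve} of class $kw=(r,d)$ is a continuous function $\psi$ with $\psi(x+r)=\psi(x)+d$ whose graph meets each sheet of $\LL_1$ and of $\LL_2$ exactly once. A {\em rise} of a sheet $\gamma$ is a point $x_0$ such that $\gamma(x_0)=\psi(x_0)$ and $\gamma>\psi$ immediately to the right of $x_0$.
\end{definition}

The next count is an elementary substitute for bounding Floer cohomology by the number of generators.

\begin{lemma}\label{lem:count}
Let $\psi$ be a test curve of class $u=kw$, slope $s$ and mean height $m$. Every sheet of $\LL_K^0$ of slope $s$ and mean height $m$ has a rise. Modulo translation by $u$, there are at most $k\,n(w)$ pairs consisting of a sheet of $\LL^0_K$ of slope at most $s$ and a rise of that sheet.
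\end{lemma}
\begin{proof}
A sheet $\gamma$ of $\LL_K^0$ meets $\psi$ in a discrete set. So it has a rise whenever it is below $\psi$ at one point and above $\psi$ at a later point. This happens if $\gamma$ has slope greater than $s$. It also happens if $\gamma$ has slope $s$ and mean height $m$, for then $\gamma-\psi$ is periodic, has mean zero and does not vanish identically.

The sheets of a component of class $u'$ and slope greater than $s$ form $[\bb{Z}^2:\bb{Z}u+\bb{Z}u']=\inner{u,u'}$ orbits under $\bb{Z}u$. Each sheet of $\LL_2$ has exactly one rise, and the sheets of $\LL_1$ have none. So $\LL_1\sqcup\LL_2$ has $\inner{u,v_2}$ pairs modulo $u$. A rise depends only on the germ of the sheet to the right of the point, and the broken surgery only redistributes these germs among the sheets. Hence $\LL^0_K$ also has $\inner{u,v_2}$ pairs. A component of class $u_j$ and slope greater than $s$ accounts for at least $\inner{u,u_j}$ of them. This leaves at most $k\,n(w)$.
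\end{proof}

To construct test curves, choose smooth functions $\sigma_1<\sigma_2$ on $X$ such that the sheets of $\LL_i$ solve $y'=\sigma_i(x,y)$. Such pairs exist locally, because the image of $\LL_i$ is embedded and all intersection points have index $1$. They are glued by a partition of unity.

\begin{lemma}\label{lem:bound}
Let $w=(r_0,d_0)$ be primitive of slope $s\in(s_1,s_2)$. At most $n(w)$ components of $\LL_K^0$ have slope $s$ and a given level.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:count} with $k=1$, it is enough to find test curves of class $w$ with every mean height. For $t\in[0,1]$ and $y_0\in\bb{R}$, let $y$ be the solution of
$$y'=(1-t)\sigma_1(x,y)+t\sigma_2(x,y),\qquad y(0)=y_0.$$
The value $y(r_0)$ is continuous in $(t,y_0)$ and strictly increasing in $t$.

For $t=0$ we have $y(r_0)<y_0+d_0$. Otherwise the solution $y(x+r_0)-d_0$ would be at least $y(x)$ everywhere, so that $y(jr_0)\geq y_0+jd_0$ for all $j>0$. This is impossible, since $y$ stays below a sheet of $\LL_1$ and $s_1<s$. In the same way, $y(r_0)>y_0+d_0$ for $t=1$.

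So $y(r_0)=y_0+d_0$ for a unique $t\in(0,1)$, which depends continuously on $y_0$. The corresponding solution $\psi_{y_0}$ is invariant under $w$. It can meet sheets of $\LL_1$ only by crossing them upwards, and sheets of $\LL_2$ only by crossing them downwards. Since $s_1<s<s_2$, it meets each of them exactly once. Finally, its mean height is continuous in $y_0$ and $\psi_{y_0+1}=\psi_{y_0}+1$, so every mean height occurs.
\end{proof}

\subsection{The rigid case}

When the bound is always attained, the broken surgery consists of equal copies of one configuration.

\begin{lemma}\label{lem:rigid}
Suppose that for each component of $\LL_K^0$, of class $kw$ with $w$ primitive, exactly $n(w)$ components have its slope and level, and all of them have class $kw$. Then $L_1$ and $L_2$ are connected. If $\LL_2$ covers its image $h$ times, then each graph of a sheet of $\LL_K^0$ belongs to exactly $h$ sheets, and these lie in $h$ different components.
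\end{lemma}
\begin{proof}
Let $\gamma$ be a sheet of $\LL^0_K$, of class $u=kw$, slope $s$ and mean height $m$. Replace each $1$-arc of $\gamma$ by the solution of $y'=\sigma_1$ passing at height $\eta_1$ above its midpoint. Replace each $2$-arc by the solution of $y'=\sigma_2$ passing at height $\eta_2$ below its midpoint. For small $\eta_1,\eta_2$, consecutive solutions cross near the old corners, and we obtain a function $\psi$ invariant under $u$.

Keep $\eta_1+\eta_2$ fixed and small. The mean height of $\psi$ is greater than $m$ if $\eta_2=0$ and less than $m$ if $\eta_1=0$. So it equals $m$ for some $\eta_1,\eta_2>0$. The new $i$-arcs miss all sheets of $\LL_i$, by uniqueness of solutions. Hence $\psi$ meets sheets of $\LL_1$ only inside its $2$-arcs, where it crosses them upwards. Likewise it crosses sheets of $\LL_2$ only downwards. So $\psi$ is a test curve.

There are exactly $k\,n(w)$ sheets of slope $s$ and mean height $m$, each invariant under $u$. Lemma \ref{lem:count} now gives:
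\begin{itemize}
\item[($*$)] each of these sheets has exactly one rise per period, and no other sheet of slope at most $s$ has a rise.
\end{itemize}

We have $\gamma<\psi$ at the midpoints of the $1$-arcs and $\gamma>\psi$ at the midpoints of the $2$-arcs. By ($*$), $\gamma$ has only one arc of each kind per period. So every component of $\LL_K^0$ consists of one $1$-arc and one $2$-arc, with the same endpoints in $K$. Consecutive points of $K$ on a component of $L_1$ therefore lie on one component of $L_2$, and conversely. Since $K$ is connecting, $L_1$ and $L_2$ are connected.

We prove that exactly $h$ sheets have the graph of $\gamma$, by descending induction on $s$. Let $x_0$ be a rise of $\gamma$. The right germ of $\gamma$ at $x_0$ lies on a sheet $W$ of $\LL_2$, so exactly $h$ sheets of $\LL_K^0$ have this germ. If one of them had slope greater than $s$, then by induction $h$ such sheets would have this germ, and $\gamma$ would be one too many. So by ($*$) they all have slope $s$ and mean height $m$, and hence class $u$.

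Let $\gamma'$ be one of them. After $W$, let $\gamma$ and $\gamma'$ continue along the sheets $H$ and $H'$ of $\LL_1$. Put $W_j=W+ju$ and $H_j=H+ju$. Then $W_{j+1}<W_j$, and the open strips between consecutive $W_j$ have dense union in the plane. We claim that a point of the strip between $W_{j+1}$ and $W_j$ lies below $\gamma$ if and only if it lies below $H_j$.

Indeed, $\gamma$ follows $H_j$ from its crossing with $W_j$ to its crossing with $W_{j+1}$. To the left of this interval, both $\gamma$ and $H_j$ are at least $W_j$. To the right of it, both are at most $W_{j+1}$. For $\gamma$ these bounds come from Lemma \ref{lem:slopes}. This proves the claim, and the same holds for $\gamma'$ and $H'+ju$.

The graphs $H,H'$ are equal or disjoint, so $\gamma\leq\gamma'$ everywhere or $\gamma\geq\gamma'$ everywhere. As the mean heights agree, $\gamma$ and $\gamma'$ have the same graph. This completes the induction.

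Finally, the convex corners of this graph form a single $\bb{Z}u$-orbit. So the only translations preserving the graph are the multiples of $u$, and the $h$ sheets lie in different components.
\end{proof}

\subsection{The correspondence theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity follows from Proposition \ref{prop:det}. Assume \eqref{eqn:integrality}, and put $A=\cL_2$, $B=\cL_1$ and $E=\cL_K$. Then $A,B$ are multiplicity-free and $[E]=[A]+[B]$. By Lemma \ref{lem:slopes}, the summands of $E$ have slopes strictly between $\mu(A)$ and $\mu(B)$. So Theorem \ref{thm:middle} applies, and no sequence \eqref{eqn:ses} can split.

Call the set of all components of $\LL_K^0$ with a given slope and level a {\em cluster}. By Lemma \ref{lem:splitting} and \eqref{eqn:small}, a stable bundle occurs at most once in the mirror of each component of $\LL_K$, and the components in which it occurs lie in one cluster. By Lemma \ref{lem:bound}, the bounds in Theorem \ref{thm:middle}(a) hold. If some $E_i$ is not full, we are done by Theorem \ref{thm:middle}(b).

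Suppose that every $E_i$ is full. A stable summand of the mirror of a component of class $kw$ then occurs in $n(w)$ components. So the cluster has exactly $n(w)$ members and the summand occurs in all of them. Thus the members of a cluster have isomorphic mirrors, and in particular equal classes. Hence Lemma \ref{lem:rigid} applies.

So $L_1,L_2$ are connected. By Theorem \ref{thm:middle}(c), $A$ and $B$ have the same number $h$ of summands, so each $\LL_i$ is an $h$-fold cover of an embedded multi-section $\overline{\LL}_i$. The components of $\LL_K^0$ fall into groups of $h$ coincident ones. Choose one from each group to form $\Gamma^0\subset\LL_K^0$, and let $\Gamma\subset\LL_K$ be its rounding. Then $E\cong G^{\oplus h}$, where $G$ is the mirror of $\Gamma$.

Over a general $x$, the points of $\Gamma^0$ are those of $\overline{\LL}_1\cup\overline{\LL}_2$, each taken once. By \eqref{eqn:area}, we get $a(\Gamma^0)=a(\overline{\LL}_1)+a(\overline{\LL}_2)$. Now take two coincident sheets, with primitive class $(r_0,d_0)$. After rounding, their components have isomorphic mirrors, so their mean heights differ by an element of $\frac{1}{r_0}\bb{Z}$. This difference has absolute value less than $\delta\leq1/r_0$, so it is zero. Thus coincident components gain equal areas in the rounding. The total gain is zero, so the gain of $\Gamma^0$ is zero as well, and
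\begin{equation}\label{eqn:reduced_area}
a(\Gamma)=a(\overline{\LL}_1)+a(\overline{\LL}_2).
\end{equation}

By Lemma \ref{lem:splitting}, the summands of $A$ are mirrors of $\overline{\LL}_2$ with unitary local systems. Their determinants have factors $\alpha\zeta z^{d}$ for fixed $\alpha$ and $d$, where $\zeta$ runs over the $h$-th roots of unity. Likewise the summands of $B$ have determinants with factors $\beta\zeta z^{d'}$. By \eqref{eqn:det} and \eqref{eqn:reduced_area}, the bundle $\det G$ has a factor $\lambda\alpha\beta z^{d+d'}$ with $|\lambda|=1$.

The product of all $h$-th roots of unity is $\pm1$. So the isomorphism $(\det G)^h\cong\det A\otimes\det B$ gives $\lambda^h\in q^{\bb{Z}}$, and hence $\lambda^h=1$. Pair the summand of $A$ labelled by $\zeta$ with the summand of $B$ labelled by $\lambda\zeta^{-1}$. Then $[A_j]+[B_j]=[G]$ for all $j$, and $E$ is an extension by Theorem \ref{thm:middle}(c).
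\end{proof}

\begin{corollary}\label{cor:lines}
Let $\LL_i=\LL_{r_i,d_i}[c_i]$ with $r_1,r_2>0$ and $r_1d_2>r_2d_1$. Let $K$ be a nonempty surgery set with small parameters, and let $\LL_K$ have $M$ components. Then an exact sequence \eqref{eqn:ses} exists if and only if $b_1+b_2-b-\frac{M}{2}\in\bb{Z}$.
\end{corollary}
\begin{proof}
The lines are simple, all their intersection points have index $1$, and $K$ is connecting. Moreover $M\equiv|K|\pmod 2$ by Proposition \ref{prop:det}.
\end{proof}

\begin{remark}
If $K$ is not connecting, Theorem \ref{thm:main} can be applied to each connected piece which contains a point of $K$. The single condition \eqref{eqn:integrality} is then not sufficient in general. For example, by Remark \ref{rem:boundary} a component which misses $K$ must keep its own holonomy. The index hypothesis cannot be dropped either, as the self-extension example in \cite[Section 3]{CS} shows.
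\end{remark}

\section{A converse and two counterexamples}\label{sec:converse}

We first show that surgeries of straight lines produce every decomposition allowed by Lemma \ref{lem:slopes}.

\begin{theorem}\label{thm:converse}
Let $\LL_i=\LL_{r_i,d_i}[c_i]$ have classes $v_i=(r_i,d_i)$ and slopes $s_1<s_2$.
\begin{itemize}
\item[(a)] Let $u_1,\dots,u_M\in\bb{Z}_{>0}\times\bb{Z}$ have slopes in $(s_1,s_2)$ and sum $v_1+v_2$. Then they are the classes of the components of $\LL_K$ for a surgery set $K$ with $M$ points.
\item[(b)] If $v_1,v_2$ are primitive, then the Harder--Narasimhan polygons of the non-split extensions of $\cL_1$ by $\cL_2$ are exactly those of the bundles $\cL_K$ with $K\neq\emptyset$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Move the origin to an intersection point, so that $\LL_i$ is $t\mapsto tv_i$ with $t\in\bb{R}/\bb{Z}$. Write $u_j=\alpha_jv_1+\beta_jv_2$. Then $\alpha_j,\beta_j>0$ and $\sum_j\alpha_j=\sum_j\beta_j=1$. For $0\leq j\leq M$ put
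$$p_j=(\alpha_1+\dots+\alpha_j,\ -\beta_1-\dots-\beta_j)\in L_1\times L_2,$$
so that $p_0=p_M$. Each $p_j$ is an intersection point, because $u_1+\dots+u_j\in\bb{Z}^2$, and $K=\{p_1,\dots,p_M\}$ is a surgery set. The $1$-arc starting at $p_{j-1}$ ends at $p_j$, and the $2$-arc starting at $p_j$ ends at $p_{j-1}$. Together they form a component of class $u_j$.

(b) Here $A=\cL_2$ and $B=\cL_1$ are stable. Let $E$ be an extension of $B$ by $A$, and let $E\to S$ be a stable quotient with $\mu(S)\leq\mu(A)$. Since $\Hom(B,S)=0$, the map $A\to S$ is nonzero. So it is an isomorphism, and the extension splits. Dually, a stable subbundle of slope at least $\mu(B)$ splits it. Thus the Harder--Narasimhan slopes of a non-split extension lie in $(\mu(A),\mu(B))$, and (a) realizes its polygon.

Conversely, the polygon of $\cL_K$ depends neither on the local system nor on the surgery parameters, so Corollary \ref{cor:lines} applies.
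\end{proof}

\begin{example}
The lines $\LL_{1,0}[1/2]$ and $\LL_{1,3}[0]$, considered in \cite[Section 5]{CS}, meet in three points. Surgery at one point or at all three is connected and has a stable mirror. Surgery at two points gives sections of classes $(1,1)$ and $(1,2)$, so the mirror is a sum of line bundles of degrees $-1$ and $-2$. By Corollary \ref{cor:lines}, it is an extension exactly when $b_1+b_2-b_1'-b_2'\in\bb{Z}$. In particular, all the local systems can be trivial here.
\end{example}

We end with two examples in which $\LL_2$ is not simple. In both, $\LL_1$ is the zero section, all intersection points have index $1$, and $K$ is connecting.

\begin{example}\label{ex:immersed}
Let $\LL_2$ be the multi-section of class $(4,3)$ given by a function $\varphi$ with
$$\varphi'>0,\qquad\varphi(0)=0,\qquad\varphi(1/2)=1,\qquad\varphi(9/4)=2.$$
The classes $(1,0)$, $(4,3)$ and $(5,3)$ are all primitive. Let $K$ consist of the intersection points over $x=0$ and $x=1/2$. The $2$-arc over $[0,1/2]$ and the $1$-arc over $[1/2,1]$ form a component of class $(1,1)$. So $\cL_K$ has a quotient line bundle of degree $-1$. The stable bundles $\cL_2$ and $\cL_1$, of slopes $-3/4$ and $0$, have no nonzero map to it. Hence no choice of local systems gives an exact sequence \eqref{eqn:ses}.
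\end{example}

\begin{example}\label{ex:two_lines}
Let $\LL_2=\LL_{1,1}[0]\sqcup\LL_{1,3}[1/2]$, and let $K$ contain one intersection point on each of the two lines. Then $\LL_K$ is connected of class $(3,4)$, so $\cL_K$ is stable of slope $-4/3$. It cannot contain the summand of degree $-1$ of $\cL_2$. Again no choice of local systems gives an exact sequence \eqref{eqn:ses}.
\end{example}

\end{document}
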